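# The $c$-function for semisimple symmetric spaces: convergence and product formulas

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we determine, for every semisimple symmetric space, where the integral defining its $c$-function converges and whether this function satisfies a product formula. Let $G$ be a real form of a simply connected complex semisimple group, $\tau$ an involution of $G$, and $H=G^\tau$. Let $\theta$ be a Cartan involution commuting with $\tau$, and $P=MAN$ a minimal $\tau\theta$-stable parabolic subgroup. The set $HP$ is open, and $x\in HMa_H(x)N$ defines a map $a_H\colon HP\to A$. The *$c$-function* of $G/H$ is
$$c(\lambda)=\int_{\overline N\cap HP}a_H(\overline n)^{-(\lambda+\rho)}\,d\overline n .$$
It is one entry of the matrix by which an intertwining operator acts on $H$-invariant distributions. Hence it has a meromorphic version $\mathbf c(\lambda)$, even if the integral converges nowhere.

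For Riemannian spaces, $c$ is a product over the positive roots by the theorem of Gindikin and Karpelevič. After special cases due to Faraut [Fa95] and Graczyk [Gr97], Krötz and Ólafsson [KÓ02, Th. III.5] found the domain of convergence and a product formula for non-compactly causal spaces, with $P$ adapted to the causal structure. They remarked that no such formula should be expected in general.

The full meromorphic matrix is known to be a product of rank one matrices. This is due to Oshima and Sekiguchi [OS80] for the spaces $G/K_\varepsilon$; for the general case see van den Ban [Ba88]. Explicit meromorphic $c$-functions were computed by Sekiguchi [Se] in split rank one and by Oshima [Os03] in general. We claim no novelty for the meromorphic identities (2.2), (2.4) and (3.1) below, which we derive in the form we need. They express $\mathbf c$ as a sum of products. The following two results are, to our knowledge, new.

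First, outside the situation of [KÓ02], the integral converges precisely on a tube
$$0<\tfrac12\operatorname{Re}\lambda(H_\alpha)<\overline e_\alpha\qquad(\alpha>0\text{ indivisible}),$$
with explicit numbers $\overline e_\alpha$. All other entries of the matrix have the same domain (cf. Theorem III.5).

Second, we give a necessary and sufficient condition on $G/H$ and $P$ for $\mathbf c$ to be the product of the rank one $c$-functions (cf. Theorem IV.3). An irreducible space satisfies it for some $P$ exactly in the following cases (cf. Theorem IV.4):

- no root contributes a de Sitter pair $(\mathfrak{so}(m+1,1),\mathfrak{so}(m,1))$ with $m$ odd;
- the space is non-compactly causal;
- $(\mathfrak g,\mathfrak h)=(\mathfrak{so}(n,n+2r),\ \mathfrak{so}(1,n-1)\oplus\mathfrak{so}(n-1,2r+1))$ with $n\ge3$, $r\ge1$.

When the condition fails, the zero set of $\mathbf c$ is not a union of hyperplanes. Then $\mathbf c$ is not a quotient of products of Gamma functions of any affine forms.

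The theorem of Krötz and Ólafsson is a special case (cf. Example IV.5). Their convex geometry is replaced here by the combinatorics of subexpressions of a reduced word, in the spirit of Deodhar [De85].

## I. Semisimple symmetric spaces and their $c$-functions

This section fixes the notation and states the results we quote. For the structure theory see [OS84] and [HS94].

### Algebraic preliminaries

Let $\mathfrak g=\mathfrak h+\mathfrak q=\mathfrak k+\mathfrak p$ be the decompositions defined by $\tau$ and $\theta$, and put $\sigma=\tau\theta$. As $c$-functions are multiplicative under direct products, we assume that $\mathfrak g$ has no non-trivial $\tau$-stable ideal. Let $\mathfrak a\neq0$ be maximal abelian in $\mathfrak p\cap\mathfrak q$, and let $\mathfrak a_0=\mathfrak a\oplus(\mathfrak a_0\cap\mathfrak h)$ be maximal abelian in $\mathfrak p$.

The root system $\Delta=\Delta(\mathfrak g,\mathfrak a)$ is irreducible. We write $W$ for its Weyl group, $H_\alpha$ for the coroots, and $\Sigma$ for the set of indivisible roots. We fix an arbitrary positive system $\Sigma^+$, with longest element $w_0$. Let $m_\alpha^\pm$ be the dimension of the $\pm1$-eigenspace of $\sigma$ in $\mathfrak g^\alpha$. Put
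$$m_\alpha=m_\alpha^++m_\alpha^-,\qquad \delta_\alpha=\tfrac12(m_\alpha^+-m_\alpha^-),\qquad \varrho_\alpha=\tfrac12m_\alpha+m_{2\alpha},\qquad\lambda_\alpha=\tfrac12\lambda(H_\alpha),$$
and $\mathfrak n(\alpha)=\mathfrak g^\alpha+\mathfrak g^{2\alpha}$.

**Definition I.1.** A root $\alpha\in\Sigma$ is called

- *compact* if $m_\alpha^++m_{2\alpha}^+>0$, and *non-compact* otherwise;
- *Riemannian* if $m_\alpha^-=m_{2\alpha}^-=0$;
- *real* if $\mathfrak a_0\cap\mathfrak h$ centralizes $\mathfrak n(\alpha)$;
- *odd* if it is $W$-conjugate to a non-compact root of odd multiplicity.

We write $\Sigma_k$ and $\Sigma_o$ for the sets of compact and odd roots, and $W_k$ and $W_o$ for the groups generated by the corresponding reflections. ∎

The group $W_k$ is the Weyl group of $(\mathfrak g^\sigma,\mathfrak a)$. Hence $s_\alpha\in W_k$ if and only if $\alpha$ is compact. Since $\sigma$ preserves $\mathfrak n(\alpha)$, a root is real if and only if just one indivisible root of $\mathfrak a_0$ occurs in $\mathfrak n(\alpha)$. Equivalently, $\mathfrak n(\alpha)$ and $\mathfrak n(-\alpha)$ generate an algebra of real rank one. So being real is a $W$-invariant property.

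**Lemma I.2.** *Let $\alpha,\beta\in\Delta$.*

(i) *If $m_\beta^+>0$, then $\delta_{s_\beta\alpha}=\delta_\alpha$. If $m_\beta^->0$, then $\delta_{s_\beta\alpha}=(-1)^{\alpha(H_\beta)}\delta_\alpha$. In particular $m_\alpha$, $|\delta_\alpha|$ and $m_{2\alpha}^\pm$ are constant on $W$-orbits, and $\delta_\alpha$ is constant on $W_k$-orbits.*

(ii) *If $m_{2\alpha}^->0$, then $\delta_\alpha=0$ and $m_{2\alpha}^-\le m_\alpha^+$.*

(iii) *A non-compact root has $m_{2\alpha}=0$, and its conjugates are non-compact or Riemannian.*

(iv) *Non-compact and Riemannian roots are real. All roots are real if and only if $\mathfrak a=\mathfrak a_0$.*

**Proof.** (i) For a suitably normalized $\sigma$-eigenvector $X\in\mathfrak g^\beta$, the element $n=\exp\frac\pi2(X+\theta X)$ represents $s_\beta$. If $\sigma X=X$, then $\operatorname{Ad}n$ commutes with $\sigma$. If $\sigma X=-X$, then $\sigma(n)=n^{-1}$, and $n^2$ acts on $\mathfrak g^\alpha$ by $(-1)^{\alpha(H_\beta)}$.

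(ii) By (i) with $\beta=2\alpha$ we have $\delta_{-\alpha}=-\delta_\alpha$, while $\theta$ gives $\delta_{-\alpha}=\delta_\alpha$. Thus $\delta_\alpha=0$. For a $\sigma$-fixed $X\neq0$ in $\mathfrak g^{-\alpha}$, the map $\operatorname{ad}X\colon\mathfrak g^{2\alpha}\to\mathfrak g^\alpha$ is injective. Hence $m_{2\alpha}^-\le m_\alpha^-=m_\alpha^+$.

(iii) follows from (i) and (ii).

(iv) For $Y\in\mathfrak a_0\cap\mathfrak h$, the operator $\operatorname{ad}Y$ anticommutes with $\sigma$. It therefore vanishes on every root space on which $\sigma$ is scalar. The last assertion holds because the root spaces generate $\mathfrak g$. ∎

For $\alpha\in\Sigma$ we define
$$e_\alpha=\begin{cases}\infty&\text{if $\alpha$ is Riemannian,}\\ 1+\delta_\alpha&\text{if $\alpha$ is real and not Riemannian,}\\ 0&\text{if $\alpha$ is not real,}\end{cases}\qquad\quad \overline e_\alpha=\min_{w\in W}e_{w\alpha}.\tag{1.1}$$

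An element of $\mathfrak a$ is fixed by $W_k$ if and only if it is central in $\mathfrak g^\sigma$. So a non-zero fixed element exists exactly when $(\mathfrak g,\tau)$ is non-compactly causal. Its stabilizer in $W$ is then $W_k$, and all compact roots are Riemannian (cf. [HiÓl96], [KÓ02, Sect. I]). We speak of the *causal case* if $W_k$ fixes a non-zero *dominant* element. This is the setting of [KÓ02].

### Analytic preliminaries

Let $G$ be the analytic subgroup with Lie algebra $\mathfrak g$ in the simply connected group $G_{\mathbb C}$. Put $H=G^\tau$ and $K=G^\theta$. Then $Z_G(\mathfrak a)=M\times A$, where $A=\exp\mathfrak a$ and $M=Z_K(\mathfrak a)\exp\mathfrak z_{\mathfrak p\cap\mathfrak h}(\mathfrak a)$. Since $G_{\mathbb C}^\sigma$ is connected, $W_k$ is the image of $N_{K\cap H}(\mathfrak a)$ in $W$. Elements of $W$ are always represented in $K$.

A positive system $R$ determines a parabolic subgroup $P_R=MAN_R$ and a half sum $\rho_R$. The sets $HvP_R$, $v\in W_k\backslash W$, are the open double cosets, and their union has full measure [Ma79]. For $\lambda\in\mathfrak a_{\mathbb C}^*$ put
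$$\xi^v_{R,\lambda}(hvman)=a^{-(\lambda+\rho_R)},\qquad \xi^v_{R,\lambda}=0\ \text{ outside }HvP_R.$$
We omit $R$ if $R=\Sigma^+$, and $v$ if $v=1$. We define $a_K(x)\in A$ by $x\in KMa_K(x)N$.

The group $\overline N(\alpha)=\exp\mathfrak n(-\alpha)$ carries the Haar measure given by the Euclidean norm $|X|^2=-\frac12\langle\alpha,\alpha\rangle\kappa(X,\theta X)$. Here $\kappa$ is the Killing form and $\langle\cdot,\cdot\rangle$ is its dual.

Let $w=s_1\cdots s_l$ be a reduced expression, where $s_j$ is the reflection in the simple root $\alpha_j$. Put
$$w_j=s_1\cdots s_j,\qquad \beta_j=w_{j-1}\alpha_j,\qquad R_j=w_j\Sigma^+.$$
The group $\overline N_w=\overline N\cap wNw^{-1}=\overline N(\beta_l)\cdots\overline N(\beta_1)$ carries the product measure.

**Definition I.3.** (The $c$-functions) For $u,w\in W$ let
$$c_w^u(\lambda)=\int_{\overline N_w}\xi_\lambda(u\overline n)\,d\overline n,$$
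and let $\mathcal E_w^u$ be the set of $\lambda$ for which this integral converges absolutely. We omit $u$ if $u=1$, and $w$ if $w=w_0$. ∎

The integrals of the other functions $\xi^v_\lambda$ are of the same form for another choice of $\Sigma^+$.

For $\alpha\in\Sigma$ let $L_\alpha$ be the group generated by $M$, $\overline N(\alpha)$ and $\overline N(-\alpha)$. Then $L_\alpha/(L_\alpha\cap H)$ is a reductive symmetric space of split rank one. We use the following facts from [Ba88, §§4–7], which also hold for $L_\alpha$.

**(B1)** The function $\xi^v_{R,\lambda}$ is continuous if $\operatorname{Re}\lambda+\rho_R$ is strictly $R$-antidominant. As a distribution it extends meromorphically in $\lambda$. For generic $\lambda$, the $\xi^v_{R,\lambda}$ form a basis of the $H$-invariant distribution vectors of the representation induced from $P_R$.

**(B2)** The intertwining operator given by integration over $N_{R'}\cap\overline N_R$ extends meromorphically on smooth vectors and on distribution vectors. Its matrix $B(R':R)$ in these bases is meromorphic in $\lambda$, and $B(R_l:R_0)=B(R_l:R_{l-1})\cdots B(R_1:R_0)$.

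**(B3)** Let $\beta$ be simple in $R$ and put $\gamma=u\beta$. In row $u$ of $B(s_\beta R:R)$, only the entries $(u,u)$ and $(u,us_\beta)$ can be non-zero. They equal the entries $(1,1)$ and $(1,s_\gamma)$ of the matrix for $L_\gamma$ at the parameter $\lambda_\beta\gamma$. If $\gamma$ is compact, these two positions coincide.

The *meromorphic $c$-function* $\mathbf c_w^u$ is the entry $(u,1)$ of $B(R_l:R_0)$. It is the value at $u$ of the image of $\xi_\lambda$ under the intertwining operator.

**Lemma I.4.** *If $\lambda\in\mathcal E^u$, then $\xi_\lambda$ is integrable over $K$. The same holds for $L_\alpha$ in place of $G$.*

**Proof.** The function $\xi_\lambda$ is locally integrable on $u\overline NP$, hence on $Hu\overline NP$. For every $x\in G$, the dense set $xP\overline P$ meets the open set $Hu\overline P$. Thus $Hu\overline NP=G$. ∎

## II. The spaces of split rank one

In this section we fix $\alpha\in\Sigma$ and work in $L_\alpha$, with $\alpha$ positive. The letters $K,H,P,N,\overline N$ denote the corresponding subgroups of $L_\alpha$. We write $\lambda=s\alpha$, $\xi_s=\xi_\lambda$, $m=m_\alpha$ and $\varrho=\varrho_\alpha$.

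Let $g_\alpha(s)$ be the continuation of $\int_{\overline N}a_K(\overline n)^{-(s+\varrho)\alpha}d\overline n$. It depends only on the orbit $W\alpha$. By the Gindikin–Karpelevič formula [Hel84, Ch. IV, §6],
$$g_\alpha(s)=C\prod_\nu\frac{2^{-t_\nu}\,\Gamma(t_\nu)}{\Gamma\big(\frac12(t_\nu+\frac{n_\nu}2+1)\big)\,\Gamma\big(\frac12(t_\nu+\frac{n_\nu}2+n_{2\nu})\big)},\qquad t_\nu=\frac{\langle s\alpha-\rho_M,\nu\rangle}{\langle\nu,\nu\rangle}.\tag{2.1}$$
Here $\nu$ runs over the indivisible roots of $\mathfrak a_0$ in $\mathfrak n(\alpha)$, with multiplicities $n_\nu$. The root $\alpha$ is extended by zero on $\mathfrak a_0\cap\mathfrak h$, and $\rho_M$ is the half sum of positive $\mathfrak a_0$-roots of $M$. The letter $C$ stands for non-zero constants. For real $\alpha$ there is one factor, with $t_\nu=s$.

**Remark II.1.** If $\alpha$ is real, then $L_\alpha/P=\overline N\cup\{\infty\}$ is a sphere, and $\infty=s_\alpha P$ lies in an open $H$-orbit. Let $\psi$ be a smooth cut-off function supported in this orbit and equal to $1$ near $\infty$.

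The vector $\psi\xi^v_s$ is smooth, so the intertwining operator acts on it by the convergent integral for $\operatorname{Re}s>0$. The vector $(1-\psi)\xi^v_s$ has compact support in $\overline N$. Its image is therefore smooth near $1$, and is given there by the integral whenever $\xi^v_s$ is locally integrable. So the entries of $B$ are obtained by continuing these two integrals separately and adding them. ∎

### Non-compact roots

**Proposition II.2.** *Let $\alpha$ be non-compact. Then $g_\alpha(s)=\pi^{m/2}\Gamma(s)/\Gamma(s+\frac m2)$, and the entries $(1,1)$ and $(1,s_\alpha)$ of $B$ are*
$$c_\alpha(s)=g_\alpha(s)\frac{\sin\pi s}{\sin\pi(s+\frac m2)},\qquad c'_\alpha(s)=g_\alpha(s)\frac{\sin\frac{\pi m}2}{\sin\pi(s+\frac m2)}.\tag{2.2}$$
*The corresponding integrals converge exactly for $\operatorname{Re}s<e_\alpha$ and for $0<\operatorname{Re}s<e_\alpha$, respectively, and have these values there.*

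**Proof.** Each $X\neq0$ in $\mathfrak g^{-\alpha}$ generates, together with $\theta X$, a copy of the pair $(\mathfrak{sl}(2,\mathbb R),\mathfrak{so}(1,1))$. Computing there, we find $a_K(\exp X)^\alpha=1+|X|^2$. We also find that $\exp X\in HP$ for $|X|<1$ and $\exp X\in Hs_\alpha P$ for $|X|>1$. In both cases the $A$-component satisfies $a^\alpha=\big|1-|X|^2\big|$.

Put $b=m/2$. The two integrals are $\pi^b/\Gamma(b)$ times
$$\int_0^1t^{b-1}(1-t)^{-s-b}dt=\frac{\Gamma(b)\Gamma(1-b-s)}{\Gamma(1-s)},\qquad \int_1^\infty t^{b-1}(t-1)^{-s-b}dt=\frac{\Gamma(s)\Gamma(1-b-s)}{\Gamma(1-b)}.$$
This gives the domains, since $e_\alpha=1-b$. If the second integral is split as in Remark II.1, both parts are jointly meromorphic in $(s,b)$. So its value, valid for $0<s<1-b$, persists as the regularized value for all $b$. Euler's reflection formula gives (2.2). ∎

### Compact roots

For compact $\alpha$ put $p=m_\alpha^++m_{2\alpha}^+$. Put $(d,q)=(1,\,m_\alpha^-+m_{2\alpha}^+)$ if $m_{2\alpha}^-=0$, and $(d,q)=(2,\,m_{2\alpha}^-)$ otherwise. Define
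$$f_\alpha(s)=\frac{2^{-s/d}\,\Gamma(s/d)}{\Gamma\big(\frac s{2d}+\frac{p+q}4\big)\,\Gamma\big(\frac s{2d}+\frac{p-q+2}4\big)}.$$
Let $\zeta(s)$ be the continuation of $\int_K\xi_s(k)\,dk$.

**Proposition II.3.** *Let $\alpha$ be compact. Then*
$$\zeta(s)=C\,g_\alpha(-s)/f_\alpha(-s),\tag{2.3}$$
*and the single entry of $B$ is*
$$c_\alpha(s)=g_\alpha(-s)\,f_\alpha(s)/f_\alpha(-s).\tag{2.4}$$

**Proof.** Let $s\ll0$ be real, and consider
$$\varphi(x)=\int_K\xi_s(xk)\,dk=\int_K\xi_s(k)\,a_K(x^{-1}k)^{(s-\varrho)\alpha}\,dk.$$
This is a smooth $H$-invariant eigenfunction of the Laplacian of $L_\alpha/K$. Define $a_t$ by $\alpha(\log a_t)=t$. The formula for the radial part of the Laplacian (cf. [HS94], [PS26, Sect. 2]) shows that $y(t)=\varphi(a_t)$ satisfies $(Dy')'=(s^2-\varrho^2)Dy$, where
$$D(t)=(\sinh t)^{m_\alpha^+}(\cosh t)^{m_\alpha^-}(\sinh2t)^{m_{2\alpha}^+}(\cosh 2t)^{m_{2\alpha}^-}=C\,\sinh^p(d\cdot t)\cosh^q(d\cdot t).$$
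The last equality uses Lemma I.2(ii). As $p>0$, the solution which is regular at $0$ is unique up to a factor. So $y$ is $\zeta(s)$ times a Jacobi function, and the asymptotics of Jacobi functions [Ko84, Sect. 2] give
$$\lim_{t\to\infty}e^{(s+\varrho)t}y(t)=C\,\zeta(s)f_\alpha(-s).$$

On the other hand,
$$e^{(s+\varrho)t}y(t)=C\int_{\overline N}\xi_s(a_t\overline na_t^{-1})\,a_K(\overline n)^{(s-\varrho)\alpha}\,d\overline n.$$
By (B1) we have $\xi_s\le C\,a_K^{-(s+\varrho)\alpha}$. Also $a_K(a_t\overline na_t^{-1})^\alpha\le a_K(\overline n)^\alpha$ for $t\geq0$ [Hel84, Ch. IV, §6]. So the integrand is dominated by a multiple of the integrable function $a_K^{-2\varrho\alpha}$, and the integral tends to $g_\alpha(-s)$. This proves (2.3).

The intertwining operator commutes with $K$ and acts on the $K$-fixed vector by $g_\alpha(s)$. It maps $\xi_s$ to $c_\alpha(s)\,\xi_{-s}\circ\tau$. Integration over $K$ gives $c_\alpha(s)\zeta(-s)=g_\alpha(s)\zeta(s)$, and (2.4) follows. ∎

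**Proposition II.4.** *Let $\alpha$ be compact. Then $\int_{\overline N}\xi_s(\overline n)\,d\overline n$ converges exactly for $0<\operatorname{Re}s<e_\alpha$, and it equals $c_\alpha(s)$ there.*

**Proof.** Suppose that the integral converges for a real $s$. Choose a compact set $Q\subseteq\overline N\cap Ns_\alpha P$ with interior points. The function $\xi_s$ is continuous and positive near $s_\alpha$, and conjugation by $a_t^{-1}$ contracts $N$. Hence $\xi_s\geq Ce^{-2(s+\varrho)t}$ on $a_t^{-1}Qa_t$ for large $t$. These sets have measure $Ce^{2\varrho t}$ and leave every compact subset of $\overline N$. Therefore $s>0$. By Lemma I.4, $\xi_s$ is also integrable over $K$.

Since $a_H^\alpha$ is bounded on $K\cap HP$, the integral $\int_K\xi_s$ is a one-sided Laplace transform of a positive measure. By Landau's theorem and monotone convergence, it is finite exactly to the left of the smallest real pole of $\zeta$.

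Case 1: $\alpha$ is not real. Let $s_0=\max_\nu\langle\rho_M,\nu\rangle/\langle\alpha,\nu\rangle$, with $\nu$ as in (2.1). The sum $\sum_\nu(n_\nu+2n_{2\nu})\nu=2\varrho\alpha$ is orthogonal to $\rho_M$. So either $s_0>0$, or all $\langle\rho_M,\nu\rangle$ vanish. In the first case $g_\alpha$ has a pole at $s_0>0$. In the second case it has a multiple pole at $s_0=0$, because (2.1) has at least two factors.

The function $f_\alpha$ is regular for $s>0$ and has at most a simple pole at $0$. By (2.3), $\zeta$ has a pole at $-s_0\le0$. So the integral over $\overline N$ never converges.

Case 2: $\alpha$ is real. By Remark II.1 the two necessary conditions above are also sufficient, and the value of the integral is $c_\alpha(s)$. It remains to find the first pole of $\zeta$. If $d=1$, then
$$\zeta(s)=C\,\Gamma\big(\tfrac12(1+\delta_\alpha-s)\big)\big/\Gamma\big(\tfrac12(1+\tfrac m2-s)\big).$$
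This is constant for Riemannian $\alpha$. Otherwise its first pole is $1+\delta_\alpha$. If $d=2$, the duplication formula gives
$$\zeta(s)=C\,2^{-s/2}\,\Gamma\big(\tfrac{1-s}2\big)\,\frac{\Gamma(\frac{\varrho-s}4)\,\Gamma(\frac{p-q+2-s}4)}{\Gamma(\frac{\varrho-s}2)\,\Gamma(\frac{1+m/2-s}2)}.$$
By Lemma I.2(ii) we have $p\ge q$, $m\geq2$ and $\varrho\ge2$. Hence the first pole is $1=1+\delta_\alpha$. ∎

**Remark II.5.** For Riemannian $\alpha$ we have $a_H=a_K$ on $\overline N$, so $c_\alpha=g_\alpha$.

Let $\alpha,\alpha'$ be $W$-conjugate compact roots. If $\delta_{\alpha'}=\delta_\alpha$, then $c_{\alpha'}=c_\alpha$. If $\delta_\alpha=-\delta_{\alpha'}=\delta>0$, then $d=1$, and the two roots differ by an interchange of $p$ and $q$. By (2.4) and the reflection formula,
$$\frac{c_{\alpha'}(s)}{c_\alpha(s)}=\frac{\cos\frac\pi2(s-\delta)}{\cos\frac\pi2(s+\delta)}.\tag{2.5}$$
∎

## III. The domain of convergence

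Fix a reduced expression $w=s_1\cdots s_l$.

**Definition III.1.** For $J\subseteq\{1,\dots,l\}$, let $x_j$ be the product obtained from $s_1\cdots s_j$ by deleting the letters with index in $J$. Put
$$u_j=x_jw_j^{-1}=\prod_{i\in J,\ i\le j}s_{\beta_i},\qquad \gamma_j=x_{j-1}\alpha_j=u_{j-1}\beta_j,$$
with the product in increasing order. We add a superscript $J$ when necessary. We call $J$ *admissible* if $\gamma_j$ is non-compact for every $j\in J$. We write $\mathcal J(u)$ for the set of admissible $J$ with $u_l\in W_ku$. ∎

**Lemma III.2.** *For any $I\subseteq\{1,\dots,l\}$, the set $J=\{j\in I:\gamma_j^I\text{ is non-compact}\}$ is admissible. Moreover $u_j^J\in W_ku_j^I$ and $\gamma_j^J\in W_k\gamma_j^I$ for all $j$.*

**Proof.** Use induction on $j$. For $j\in I$ we have $u_j^I=s_{\gamma_j^I}u_{j-1}^I$. This step leaves the coset unchanged if $\gamma_j^I$ is compact. ∎

**Proposition III.3.** *We have*
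$$\mathbf c_w^u=\sum_{J\in\mathcal J(u)}T_J,\qquad T_J(\lambda)=\prod_{j\notin J}c_{\gamma_j}(\lambda_{\beta_j})\prod_{j\in J}c'_{\gamma_j}(\lambda_{\beta_j}).\tag{3.1}$$
*A parameter $\lambda$ lies in $\mathcal E_w^u$ if and only if, for all $J\in\mathcal J(u)$ and all $j$,*
$$\operatorname{Re}\lambda_{\beta_j}<e_{\gamma_j},\qquad\text{and}\qquad\operatorname{Re}\lambda_{\beta_j}>0\ \text{ whenever $j\in J$ or $\gamma_j$ is compact}.\tag{3.2}$$
*On $\mathcal E_w^u$ we have $c_w^u=\mathbf c_w^u$.*

**Proof.** Multiply out the matrices in (B2). By (B3), the terms correspond to sequences of cosets from $W_k$ to $W_ku$ in which the $j$-th step either stays at $W_kv$ or passes to $W_kvs_{\beta_j}\neq W_kv$. The latter is possible exactly when $v\beta_j$ is non-compact. These sequences are the $(W_ku_j^J)_j$ with $J\in\mathcal J(u)$. This proves (3.1).

Now let $\lambda$ be real. The $[0,\infty]$-valued function
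$$x\mapsto\int_{\overline N(\beta_j)}\xi^{v'}_{R_{j-1},\lambda}(x\overline n)\,d\overline n$$
is left $H$-invariant and right $P_{R_j}$-equivariant. On the open double cosets it is therefore determined by its values at the points $v\in W$.

Put $\gamma=v\beta_j$. Then $v\overline N(\beta_j)=\overline N(\gamma)v$ and $\rho_{R_{j-1}}(H_{\beta_j})=2\varrho_\gamma$. Almost every element of $\overline N(\gamma)$ lies in an open double coset of $L_\gamma$. So almost all of $v\overline N(\beta_j)$ lies in $HvP_{R_{j-1}}\cup Hvs_{\beta_j}P_{R_{j-1}}$, and the non-zero values at $v$ are the integrals of Section II for the root $\gamma$. This also shows that values on non-open double cosets never affect the next integration.

By Tonelli's theorem, $c_w^u(\lambda)$ equals the sum (3.1) with every factor replaced by its defining integral. These integrals lie in $(0,\infty]$, so the sum is finite if and only if all of them are finite. Propositions II.2 and II.4 give (3.2), and the equality for real $\lambda$. The equality extends holomorphically to the convex tube $\mathcal E_w^u$. ∎

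The next lemma holds for any Weyl group. We write $\le$ for the Bruhat order.

**Lemma III.4.** *Let $X\in\mathfrak a$ be dominant, and let $J\ne\emptyset$ satisfy $u_lX=X$. Then $\gamma_j(X)=0$ for $j=\max J$.*

**Proof.** The element $u_j=u_l$ fixes $X$, and $\gamma_j=-u_j\beta_j$. Hence $\gamma_j(X)=-\beta_j(X)$. From $x_{j-1}=x_j=u_jw_j$ we obtain
$$x_{j-1}^{-1}X-w_{j-1}^{-1}X=w_j^{-1}X-w_{j-1}^{-1}X=-\beta_j(X)H_{\alpha_j}.$$
Since $x_{j-1}\le w_{j-1}$ and $X$ is dominant, the left side is a non-negative combination of simple coroots. As $\beta_j(X)\ge0$, it follows that $\beta_j(X)=0$. ∎

**Theorem III.5.** (The domain of convergence) *Let $u\in W$.*

(i) *In the causal case with $u\in W_k$, the set $\mathcal E^u$ is given by $\operatorname{Re}\lambda_\alpha>0$ for compact $\alpha\in\Sigma^+$ and $\operatorname{Re}\lambda_\alpha<1-\frac12m_\alpha$ for non-compact $\alpha\in\Sigma^+$.*

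(ii) *In every other case,*
$$\mathcal E^u=\mathcal D:=\{\lambda\in\mathfrak a^*_{\mathbb C}:\ 0<\operatorname{Re}\lambda_\alpha<\overline e_\alpha\ \text{ for all }\alpha\in\Sigma^+\}.$$

**Proof.** In the causal case Lemma III.4 gives $\mathcal J(1)=\{\emptyset\}$, so (i) follows from (3.2).

For (ii), the inclusion $\mathcal D\subseteq\mathcal E^u$ is immediate from (3.2). Every element of $W$ is a subword of any reduced expression of $w_0$, so $\mathcal J(u)\neq\emptyset$ by Lemma III.2. If some root is not real, then (3.2) cannot hold and both sets are empty. We may thus assume $\mathfrak a=\mathfrak a_0$.

Let $\lambda\in\mathcal E^u$ be real. The set $\mathcal E^u$ does not depend on the reduced expression of $w_0$, and we shall use several of them.

Step 1: $\lambda$ is strictly dominant. Let $\alpha$ be simple, and choose an expression with $s_1=s_\alpha$. If $\alpha$ is compact, then (3.2) gives $\lambda_\alpha>0$.

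Let $\alpha$ be non-compact, and let $X$ be its fundamental coweight. If all of $W_ku$ fixed $X$, we would be in case (i). So some $y\in W_ku$ moves $X$, that is, $s_\alpha\le y$. Then $yw_0\le s_\alpha w_0=s_2\cdots s_l$. Hence there is a set $I$ with $1\in I$ and $u_l^I=y$. Lemma III.2 gives $J\in\mathcal J(u)$ with $1\in J$, and so $\lambda_\alpha>0$.

Step 2: $\lambda\in\mathcal E^1$. By Step 1 and Lemma I.4,
$$\int_K\int_{\overline N}\xi_\lambda(k\overline n)\,d\overline n\,dk=\int_{\overline N}a_K(\overline n)^{-(\lambda+\rho)}d\overline n\cdot\int_K\xi_\lambda(k)\,dk<\infty.$$
So the inner integral is finite at some point of the open set $H\overline P$. By equivariance it is finite at $1$.

Step 3: the upper bounds. Let $\beta$ be the dominant root in $W\alpha$. Since $\lambda_\alpha\le\lambda_\beta$, it suffices to prove $\lambda_\beta<\overline e_\beta$. If $\beta$ is non-compact, then $\overline e_\beta=e_\beta$, and we apply (3.2) to $\emptyset\in\mathcal J(1)$.

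Let $\beta$ be compact, and choose a positive $\gamma\in W\beta$ with $e_\gamma=\overline e_\beta$. If $\gamma\neq\beta$, there is a simple root $\eta$ with $\langle\gamma,\eta\rangle<0$. The roots $s_\gamma\eta$ and $s_\eta s_\gamma\eta$ are positive, so $\ell(s_\eta s_\gamma s_\eta)=\ell(s_\gamma)+2$. By iteration we find $y\in W$ with
$$y\gamma=\beta,\qquad\ell(s_\beta)=2\ell(y)+\ell(s_\gamma).$$
Choose a reduced expression of $w_0$ which begins with reduced words for $y$, $s_\gamma$ and $y^{-1}$, in this order. The root $\gamma$ occurs in the root sequence of the word for $s_\gamma$. Let $j$ be the corresponding position in the long word. Then $\beta_j=\beta$, and deleting this letter turns the word for $s_\gamma$ into a word for $1$.

Let $I$ consist of $j$ and of all positions in the words for $y$ and $y^{-1}$. Then $\gamma_j^I=\gamma$ and $u_l^I=s_\beta\in W_k$. Lemma III.2 gives $J\in\mathcal J(1)$ with $\gamma_j^J\in W_k\gamma$. By Step 2 and (3.2) we conclude that $\lambda_\beta<e_\gamma=\overline e_\beta$. ∎

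**Corollary III.6.** *The tube $\mathcal D$ is non-empty if and only if $\mathfrak a$ is maximal abelian in $\mathfrak p$ and $m_\alpha^-\le m_\alpha^++1$ for all $\alpha\in\Sigma$. The set $\mathcal E\cap\mathfrak a^*$ is unbounded exactly in the causal case and in the case $\tau=\theta$.*

**Proof.** The first condition says that all $e_\alpha$ are positive. If $\tau\neq\theta$, then $\overline e_\alpha$ is finite on some $W$-orbit of roots. This orbit spans $\mathfrak a^*$, so $\mathcal D\cap\mathfrak a^*$ is bounded. In the two cases named, Theorem III.5 gives an unbounded set. ∎

## IV. The product formula for the $c$-function

We keep a reduced expression of $w$. Call $J$ *odd* if $\beta_j\in\Sigma_o$ for all $j\in J$. By (2.2), an admissible $J$ has $T_J\not\equiv0$ if and only if it is odd. The product of the rank one $c$-functions is $T_\emptyset$, and we put
$$F=\mathbf c_w/T_\emptyset=\sum_{J\in\mathcal J(1),\ J\text{ odd}}T_J/T_\emptyset.$$

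To compute these quotients, we divide the $j$-th factor of each $T_J$ by a function which depends only on the orbit $W\beta_j$. If the orbit contains a non-compact root, we divide by $g_{\beta_j}$. Otherwise we divide by $c_\alpha$, where $\alpha\in W\beta_j$ has maximal $\delta_\alpha=\delta$. By (2.2) and Remark II.5, the remaining *weight*, as a function of $s=\lambda_{\beta_j}$, is:

(a) $1/\cos\pi s$, if $j\in J$;

(b) $\sin\pi s/\sin\pi(s+\frac12m_{\beta_j})$, if $j\notin J$ and $\gamma_j$ is non-compact;

(c) the function (2.5), if $W\beta_j\subseteq\Sigma_k$ and $\delta_{\gamma_j}<\delta$;

(d) $1$, in all other cases.

We first show that the terms of $F$ cannot cancel.

**Lemma IV.1.** *There is a point at which $T_J/T_\emptyset$ is finite and positive for all odd $J\in\mathcal J(1)$.*

**Proof.** We may assume that non-compact roots exist. Choose $\lambda$ with $0<\lambda_\alpha<\frac12$ for all $\alpha\in\Sigma^+$. Then the weights (a) are positive.

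The sign of a weight (b) depends only on the orbit of $\beta_j$. So there is a character $\chi\colon W\to\{\pm1\}$ such that this sign is $\chi(s_j)$. Let $y_j$ be the ordered product of those $s_i$, $i\le j$, which are of type (b). We claim that
$$y_j\in W_kx_j\qquad\text{and}\qquad\Sigma_k\cap\Sigma^+\subseteq y_j\Sigma^+.$$
Indeed, steps not of type (b) change neither $y_j$ nor $W_kx_j$. A step of type (b) multiplies both by $s_j$, and changes $y_{j-1}\Sigma^+$ only in the non-compact root $y_{j-1}\alpha_j\in W_k\gamma_j$.

The coset $W_kx_l=W_kw$ contains just one element with the second property. Hence the product of the weights (b) has a sign $\chi(y_l)$ which is independent of $J$.

The weights (c) are positive unless $\delta$ is an odd integer, in which case they are identically $-1$. So it remains to treat the case of an orbit $O\subseteq\Sigma_k$ with such a $\delta$. As $\Sigma$ has at most two orbits, all weights of types (a) and (b) belong to the other one, and all weights (c) belong to $O$. By Lemma I.2(i),
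$$\delta_{\gamma_j}=\delta_{\beta_j}\prod_{i\in J,\ i<j}(-1)^{\beta_j(H_{\beta_i})}.$$
The contribution of $O$ to $T_J/T_\emptyset$ is therefore $\prod_{i\in J}(-1)^{r_i}$, where
$$r_i=\sum_{j>i,\ \beta_j\in O}\beta_j(H_{\beta_i}).$$
Let $\omega_j$ be half the sum of the roots in $O\cap R_j$. Then $r_i=(\omega_i-\omega_l)(H_{\beta_i})$. For $\beta_i\notin O$ we have $\omega_i=\omega_{i-1}=s_{\beta_i}\omega_i$, and so $r_i=-\omega_l(H_{\beta_i})$.

Now replace $\lambda$ by $\lambda+2\omega_l$. For $\beta_i\notin O$ this shifts $\lambda_{\beta_i}$ by the integer $-r_i$. The weights (b) and (c) do not change, and the weight (a) at $i$ is multiplied by $(-1)^{r_i}$. At the new point all quotients are positive. ∎

**Lemma IV.2.** *If the zero divisor of $\mathbf c_w$ is contained in a countable union of affine hyperplanes, then $F=1$.*

**Proof.** A non-empty $J\in\mathcal J(1)$ has at least two elements, so we may assume $\dim\mathfrak a\ge2$. As $\operatorname{Im}s\to\pm\infty$, the weight (a) tends to $0$, and the other weights have finite non-zero limits. Hence, for generic $\lambda$,
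$$\lim_{t\to\infty}F(\lambda+it\mu)=1\quad\text{if $\mu\in\mathfrak a^*$ is orthogonal to at most one $\beta_j$.}\tag{4.1}$$

For $Y$ in the coroot lattice put $z^Y=e^{i\pi\lambda(Y)/2}$. Then $F$ is a rational function on the torus with characters $z^Y$. The zeros and poles of $T_\emptyset$ and the poles of $\mathbf c_w$ lie on countably many hyperplanes. By our assumption, so does the divisor of $F$.

Write $F$ in lowest terms, and let $\Phi$ be an irreducible Laurent polynomial dividing its numerator or denominator. By Baire's theorem, $\Phi$ vanishes on an affine hyperplane $\lambda_0+V$. Distinct exponentials on $V$ are linearly independent, so two exponents of $\Phi$ agree on $V$. Thus $V=Y^\perp$ for a primitive lattice vector $Y$. The hyperplane maps onto a coset $\{z^Y=a\}$, and so $\Phi=z^Y-a$ up to a unit. It follows that
$$F=C\,z^{Y_0}\,h_1(z^{Y_1})\cdots h_n(z^{Y_n}).$$
Here $Y_1,\dots,Y_n$ are pairwise non-proportional, and each $h_i$ is a rational function with a zero or pole in $\mathbb C^\times$.

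Suppose $n\geq1$. A generic real $\mu\in Y_1^\perp$ is orthogonal to at most one $\beta_j$ and satisfies $\mu(Y_i)\neq0$ for $i\geq2$. Therefore
$$F(\lambda+it\mu)\sim C\,e^{-\pi t\mu(Y')/2}\,z^{Y'}h_1(z^{Y_1})\qquad(t\to\infty),$$
with $C$ and $Y'$ independent of $\lambda$. By (4.1), $h_1(z^{Y_1})$ is a monomial, which is a contradiction. So $F$ is a monomial, and (4.1) gives $F=1$. ∎

**Theorem IV.3.** (The product formula) *For any $w\in W$ and any reduced expression of $w$, the following are equivalent.*

(1) *With the functions $c_\alpha$ of (2.2) and (2.4),*
$$\mathbf c_w(\lambda)=\prod_{\alpha\in\Sigma^+\cap\,-w\Sigma^+}c_\alpha(\lambda_\alpha).$$

(2) *$\mathbf c_w$ is a finite product of meromorphic functions, each depending on one linear form in $\lambda$.*

(3) *The zero divisor of $\mathbf c_w$ is contained in a countable union of affine hyperplanes.*

(4) *$\mathcal J(1)$ contains no non-empty odd set.*

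*For $w=w_0$, that is, for the function $\mathbf c$, these conditions are equivalent to:*

(5) *$W_k\cap W_o$ is generated by a set of simple reflections of the positive system $\Sigma_o\cap\Sigma^+$.*

*Moreover, (5) implies (1)–(4) for every $w$.*

**Proof.** The implications (4)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3) are clear from (3.1). If (3) holds, then $F=1$ by Lemma IV.2. If (4) fails, then $F$ takes a value greater than $1$ by Lemma IV.1. Hence (3) implies (4).

Put $U=W_k\cap W_o$. The positive system $R_j\cap\Sigma_o$ changes only at the steps with $\beta_j\in\Sigma_o$, and then only in the sign of $\beta_j$. So the odd roots among the $\beta_j$ form the root sequence of a reduced expression in $W_o$. For $w=w_0$, it is an expression of the longest element of $W_o$. For an odd set $J$, the element $u_l$ and the roots $\gamma_j$, $j\in J$, are the same whether computed in $W$ or in $W_o$.

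Assume (5). Then $U$ is the stabilizer in $W_o$ of an element $X$ which is dominant for $\Sigma_o\cap\Sigma^+$. Let $J\in\mathcal J(1)$ be odd and non-empty. Then $u_l\in U$. Lemma III.4, applied to $W_o$, gives $s_{\gamma_j}\in U\subseteq W_k$ for $j=\max J$. This contradicts admissibility, so (4) holds for every $w$.

Assume that (5) fails. Then some simple reflection $s_\beta\notin U$ of $W_o$ occurs in a reduced word of some $y\in U$. The root $\beta$ is non-compact.

Inside the dominant chamber of $W_o$, choose a chamber of $W$ which has $\ker\beta$ as a wall. A minimal gallery from the dominant chamber of $W$ to this chamber crosses no wall of $\Sigma_o$. Prolong it across $\ker\beta$, and extend it to a reduced expression of $w_0$. The first odd root of this expression is $\beta$.

Since $s_\beta\le y$ in $W_o$, the subword argument in Step 1 of Theorem III.5, carried out in $W_o$, gives an odd set $I$ which contains the position of $\beta$ and has $u_l^I=y$. Lemma III.2 turns $I$ into a non-empty odd element of $\mathcal J(1)$. So (4) fails for this expression. Hence (1), which does not depend on the expression, fails for $w_0$. ∎

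We can now list the spaces with a product formula.

**Theorem IV.4.** *The function $\mathbf c$ satisfies the product formula for some positive system if and only if one of the following holds.*

(i) *Every non-compact root has even multiplicity. (Then the formula holds for every positive system.)*

(ii) *$(\mathfrak g,\tau)$ is non-compactly causal.*

(iii) *$(\mathfrak g,\mathfrak h)\cong(\mathfrak{so}(n,n+2r),\ \mathfrak{so}(1,n-1)\oplus\mathfrak{so}(n-1,2r+1))$ with $n\ge3$ and $r\ge1$.*

**Proof.** By Theorem IV.3 we have to decide when $U=W_k\cap W_o$ is a parabolic subgroup of $W_o$. In case (i), $W_o$ is trivial. In case (ii), $U$ is the stabilizer in $W_o$ of an element of $\mathfrak a$. In case (iii) we have $\Sigma=B_n$, $\Sigma_o=D_n$ and $\Sigma_k=D_{n-1}\times B_1$, so $U=W(D_{n-1})$ is parabolic.

Conversely, let $U$ be parabolic, and assume that neither (i) nor (ii) holds. Then $U\neq W_o$, so $U$ fixes a non-zero vector, while $W_k$ does not. Hence $W_o\neq W$, and $\Sigma$ consists of two orbits, $\Sigma_o$ and $O$.

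Suppose $O\subseteq\Sigma_k$. Then $U$ contains the normal subgroup $W(O)\cap W_o$ of $W$. This subgroup is non-trivial, because it contains the commutator of two non-commuting reflections. By irreducibility it fixes no non-zero vector, which is a contradiction.

So both orbits contain non-compact roots, and the multiplicity on $O$ is even. By Lemma I.2, the system $\Delta$ is reduced, $\mathfrak a=\mathfrak a_0$, and $\sigma$ acts on each $\mathfrak g^\alpha$ by a scalar $\varepsilon(\alpha)=\pm1$. The table of restricted root multiplicities [Hel78, Ch. X] shows that $\Delta$ is of type $B_n$, $C_n$ or $F_4$, and that $\Sigma_o$ consists of the long roots.

The map $\varepsilon$ is a non-trivial signature in the sense of [OS80]. By the Borel–de Siebenthal classification (cf. [Hel78, Ch. X], [OS80]), for a suitable basis of $\Delta$ it is given by the parity of the coefficient of one simple root. This simple root has coefficient $1$ or $2$ in the highest root. Coefficient $1$ gives case (ii). For coefficient $2$, the subsystem $\Sigma_k$ is one of
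$$D_j\times B_{n-j}\subset B_n\ \ (2\le j\le n),\qquad C_j\times C_{n-j}\subset C_n,\qquad B_4\subset F_4,\qquad C_3\times A_1\subset F_4.$$
Since $U$ fixes a non-zero vector, the long roots of $\Sigma_k$ do not span $\mathfrak a^*$. This leaves only $D_{n-1}\times B_1\subset B_n$ with $n\geq3$. The multiplicities then force $\mathfrak g=\mathfrak{so}(n,n+2r)$, and $\varepsilon$ gives the involution in (iii). ∎

**Example IV.5.** (a) In the causal case, choose $w$ so that the $\beta_j$ are the positive non-compact roots. Then $c_w$ is the function $c_\Omega$ of [KÓ02]. By Lemma III.4 we have $\mathcal J(1)=\{\emptyset\}$, and Proposition III.3 gives
$$c_\Omega(\lambda)=\prod_{\alpha\in\Sigma^+\setminus\Sigma_k}\pi^{m_\alpha/2}\,\frac{\Gamma(1-\frac12m_\alpha-\lambda_\alpha)}{\Gamma(1-\lambda_\alpha)}.$$
The integral converges exactly when $\operatorname{Re}\lambda(H_\alpha)<2-m_\alpha$ for all these $\alpha$. This is [KÓ02, Th. III.5].

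(b) For $\mathrm{Sl}(n,\mathbb C)/\mathrm{SO}(n,\mathbb C)$, all roots are real and $m_\alpha^\pm=1$. The integral converges exactly when $0<\operatorname{Re}\lambda_\alpha<1$ for all $\alpha\in\Sigma^+$, and
$$c(\lambda)=\prod_{\alpha\in\Sigma^+}\frac\pi2\,\frac{\Gamma(\frac{\lambda_\alpha}2)\,\Gamma(\frac{1-\lambda_\alpha}2)}{\Gamma(1-\frac{\lambda_\alpha}2)\,\Gamma(\frac{1+\lambda_\alpha}2)}.$$

(c) The choice of $P$ matters even for non-compactly causal spaces. Let $G=\mathrm{Sl}(3,\mathbb R)$, let $H$ be the special orthogonal group of $\operatorname{diag}(1,-1,1)$, and let $P$ be upper triangular. Then $\mathcal J(1)=\{\emptyset,\{1,2,3\}\}$. Write $x,y$ for the values of $\lambda_\alpha$ at the two simple roots, and put $g(s)=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)$. We obtain
$$c(\lambda)=g(x)g(y)g(x+y)\,\frac{1+\sin\pi x\,\sin\pi y\,\cos\pi(x+y)}{\cos\pi x\,\cos\pi y\,\cos\pi(x+y)}.$$
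The integral converges exactly for $\operatorname{Re}x>0$, $\operatorname{Re}y>0$ and $\operatorname{Re}(x+y)<\frac12$. By Theorem IV.3, this function has no product formula. ∎

## References

[Ba88] van den Ban, E. P., *The principal series for a reductive symmetric space. I. $H$-fixed distribution vectors*, Ann. Sci. École Norm. Sup. (4) **21** (1988), 359–412.

[De85] Deodhar, V., *On some geometric aspects of Bruhat orderings. I*, Invent. Math. **79** (1985), 499–511.

[Fa95] Faraut, J., *Fonctions sphériques sur un espace symétrique ordonné de type Cayley*, Contemp. Math. **191** (1995), 41–55.

[Gr97] Graczyk, P., *Function $c$ on an ordered symmetric space*, Bull. Sci. Math. **121** (1997), 561–572.

[HS94] Heckman, G., and H. Schlichtkrull, "Harmonic Analysis and Special Functions on Symmetric Spaces," Acad. Press, 1994.

[Hel78] Helgason, S., "Differential Geometry, Lie Groups, and Symmetric Spaces," Acad. Press, 1978.

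[Hel84] Helgason, S., "Groups and Geometric Analysis," Acad. Press, 1984.

[HiÓl96] Hilgert, J., and G. Ólafsson, "Causal Symmetric Spaces, Geometry and Harmonic Analysis," Acad. Press, 1996.

[Ko84] Koornwinder, T. H., *Jacobi functions and analysis on noncompact semisimple Lie groups*, in "Special Functions: Group Theoretical Aspects and Applications," Reidel, 1984, 1–85.

[KÓ02] Krötz, B., and G. Ólafsson, *The $c$-function for non-compactly causal symmetric spaces*, Invent. Math. **149** (2002), 647–659; numbering as in arXiv:math/0004027.

[Ma79] Matsuki, T., *The orbits of affine symmetric spaces under the action of minimal parabolic subgroups*, J. Math. Soc. Japan **31** (1979), 331–357.

[Os03] Oshima, T., *A calculation of $c$-functions for semisimple symmetric spaces*, in "Lie Groups and Symmetric Spaces: In Memory of F. I. Karpelevich," Amer. Math. Soc. Transl. (2) **210**, 2003.

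[OS80] Oshima, T., and J. Sekiguchi, *Eigenspaces of invariant differential operators on an affine symmetric space*, Invent. Math. **57** (1980), 1–81.

[OS84] Oshima, T., and J. Sekiguchi, *The restricted root system of a semisimple symmetric pair*, Adv. Stud. Pure Math. **4** (1984), 433–497.

[PS26] Pusti, S., and I. Sitiraju, *$L^r$-Schwartz spaces on split rank one semisimple symmetric spaces*, arXiv:2605.01252.

[Se] Sekiguchi, J., *Split rank one semisimple symmetric spaces and $c$-functions*, as cited in [PS26].
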